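\documentclass[12pt, a4paper]{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theorembodyfont{\rm}
\newtheorem{defi}[theo]{Definition}

\newenvironment{demo}{\par\medskip\noindent{\it Proof}.}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\vfi}{\varphi}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\IN}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Transitive sensitive subsystems on the interval:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ruette proved that, for continuous interval maps, having a transitive
sensitive subsystem is strictly weaker than positive entropy and strictly
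stronger than Li-Yorke chaos. We give a short proof of this result. A
scrambled set is obtained from the subsystem by the intermediate value
theorem, with no use of entropy or of the structure of $\omega$-limit sets.
Both counter-examples come from a single pair of functional equations, and
they differ only by a reflection.
\end{abstract}

\section{Introduction}

By an {\em interval map} we mean a continuous map $f$ from a compact interval
$I$ to itself. Many notions of chaos that are unrelated in general become
comparable for such maps; the books \cite{BC,Rbook} describe the resulting
hierarchy. We are concerned with three of its levels. One is positive
topological entropy, and another originates in \cite{LY}.

\begin{defi}
An interval map $f$ is {\em Li-Yorke chaotic} if there is an uncountable set in
which any two distinct points $x,y$ satisfy
$$
\liminf_{n\to\infty}|f^n(x)-f^n(y)|=0\quad\mbox{and}\quad
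\limsup_{n\to\infty}|f^n(x)-f^n(y)|>0.
$$
\end{defi}

Positive entropy implies Li-Yorke chaos, by a theorem of Jankov\'a and
Sm\'{\i}tal \cite{JS}. Examples of Sm\'{\i}tal \cite{Smi} and Xiong \cite{Xio}
show that the converse fails; see also \cite{MS}.

Let $Y\subset I$ be non empty, closed and invariant, that is, $f(Y)\subset Y$.
The map $f|_Y$ is {\em transitive} if, whenever $U,V$ are non empty open
subsets of $Y$, some image $f^n(U)$ with $n\geq 0$ meets $V$. It is
{\em sensitive}, with constant $\delta>0$, if every neighbourhood in $Y$ of any
point $x\in Y$ contains a point $x'$ such that $|f^n(x)-f^n(x')|\geq\delta$ for
some $n\geq 0$.

\begin{defi}
An interval map $f$ is {\em Wiggins chaotic} if $f|_Y$ is transitive and
sensitive for some non empty closed invariant set $Y$.
\end{defi}

The next four theorems place this notion strictly between the other two. The
first is part of a result of Shihai Li \cite{SLi}. The others are the theorems
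of Ruette's paper \cite{R}; see also \cite[Section 7.3]{Rbook}.

\begin{theo}[Shihai Li]\label{theo:A}
Every interval map of positive entropy is Wiggins chaotic.
\end{theo}

\begin{theo}[Ruette]\label{theo:B}
Some continuous map of $[0,1]$ is Wiggins chaotic and has zero entropy.
\end{theo}

\begin{theo}[Ruette]\label{theo:C}
Every Wiggins chaotic interval map is Li-Yorke chaotic.
\end{theo}

\begin{theo}[Ruette]\label{theo:D}
Some interval map is Li-Yorke chaotic without being Wiggins chaotic.
\end{theo}

We prove all four. In \cite{R}, Theorem~\ref{theo:C} is deduced from the
Jankov\'a-Sm\'{\i}tal theorem, from Sm\'{\i}tal's description of the infinite
$\omega$-limit sets of zero entropy maps, and from his criterion of non
separable points. It also follows from a theorem of Fedorenko, Sharkovskii and
Sm\'{\i}tal \cite{FSS}: a map that is not Li-Yorke chaotic is Lyapunov stable on
the set of its $\omega$-limit points. The proof in Section~\ref{sec:C} uses
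none of these results and does not distinguish between zero and positive
entropy. It does borrow a device from the zero entropy theory, which is to keep
an interval covered by trapping it between two periodic points; compare
\cite[Section~4.3]{JLi}.

The two counter-examples take up most of \cite{R}, where they are built piece
by piece and analysed through computations of lengths and slopes. In
Sections~\ref{sec:B} and~\ref{sec:D} we obtain both as solutions $F$ of
$$
F\circ\vfi=\psi,\qquad F\circ\psi=\vfi\circ F,
$$
where $\vfi$ is a linear contraction and $\psi$ is a monotone map that
preserves a non degenerate interval $K$. A decreasing $\psi$ gives
Theorem~\ref{theo:B} and an increasing $\psi$ gives Theorem~\ref{theo:D}. These
equations are a form of the classical period doubling construction
\cite{Ste,Del}. The geometric idea is the same as in \cite{Smi,R}: $K$ is a
wandering interval, which a recurrent orbit approaches from both sides in the
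first example and from one side only in the second. The gain comes from
allowing $\psi$ not to be affine. This makes the maps exactly self-similar,
and no estimates are needed.

Apart from general facts of topological dynamics, we quote only the following
classical theorem (see \cite{Mis} and \cite[Chapters II and VIII]{BC}). It
serves to translate the two statements that mention entropy, and it plays no
role in Theorems \ref{theo:C} and~\ref{theo:D}.

\begin{theo}\label{theo:entropy}
For an interval map $f$, each of the following conditions is equivalent to
positive entropy:
\begin{enumerate}
\item some periodic point has a period that is not a power of $2$,
\item there are $n\geq 1$ and disjoint non empty compact intervals $J_0,J_1$
such that $f^n(J_0)\cap f^n(J_1)\supset J_0\cup J_1$.
\end{enumerate}
\end{theo}

\section{From Wiggins chaos to Li-Yorke chaos}\label{sec:C}

We write $O(x,f)=\{f^n(x)\mid n\geq 0\}$, and $\omega(x,f)$ for the set of
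limit points of the sequence $(f^n(x))_{n\geq 0}$. The point $x$ is
{\em recurrent} if $x\in\omega(x,f)$. Let $R(f)$ be the set of recurrent points
that are not periodic. The following standard facts will be used freely.
\begin{itemize}
\item A recurrent point belongs to every closed invariant set that its orbit
meets. In particular the points of the trajectory of $x\in R(f)$ are pairwise
distinct, and $f(R(f))\subset R(f)$.
\item A point $x$ that is recurrent for $f$ is recurrent for $f^m$, for all
$m\geq 1$ \cite{ES}. Indeed, the sets $Y_i=\omega(f^i(x),f^m)$ depend only on
$i$ modulo $m$, cover $\omega(x,f)$ and satisfy $f(Y_i)=Y_{i+1}$. If
$x\in Y_i$, then $Y_0\subset Y_i\subset Y_{2i}\subset\cdots\subset Y_{mi}=Y_0$,
so $x\in Y_0$.
\item Consequently, if $x\in R(f)$, then $O(x,f^m)$ has no isolated point, and
the $f^m$-trajectory of each of its points accumulates on all of its points.
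\end{itemize}

The first lemma extracts all that we need from Wiggins chaos.

\begin{lem}\label{lem:large}
If $f$ is Wiggins chaotic, there exist $y\in R(f)$ and $\delta>0$ with the
following property: for all $x\in O(y,f)$ and $m\geq 1$, there is $i\geq 0$
such that $\diam O(f^i(x),f^m)\geq\delta$.
\end{lem}

\begin{demo}
Let $f|_Y$ be transitive and sensitive with constant $\delta$. Sensitivity
excludes isolated points, so by transitivity $Y=\omega(y,f)$ for some $y\in Y$,
and $y\in R(f)$. For $x\in O(y,f)$, the closures of the sets $O(f^i(x),f^m)$,
$0\leq i<m$, cover $Y$ and are cyclically permuted by $f$. One of them has non
empty interior in $Y$, so one of its images has diameter at least $\delta$.
\end{demo}

The next lemma is essentially the theorem of Coven and Hedlund \cite{CH} that
recurrent points are limits of periodic points.

\begin{lem}\label{lem:periodic}
If $y\in R(f)$, there is a periodic point strictly between any two distinct
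points of $O(y,f)$.
\end{lem}

\begin{demo}
Write the two points as $x$ and $h(x)$, where $h$ is an iterate of $f$. Neither
is periodic, and by symmetry we may assume $x<h(x)$. If $[x,h(x)]$ contains no
periodic point, then $h^k-{\rm id}$ has constant sign on it for each $k\geq 1$.
Thus $h^k(x)>x$ implies $h^{k+1}(x)>h(x)$. By induction $h^k(x)\geq h(x)$ for
all $k\geq 1$, which is impossible since $x$ is recurrent for $h$.
\end{demo}

Our criterion for Li-Yorke chaos is a version of the itinerary argument of
\cite{LY,Smi,JS}.

\begin{lem}\label{lem:criterion}
Let $\eta>0$ and let $\CP$ be a non empty family of non empty compact
intervals. Suppose that for each $P\in\CP$ there are compact intervals $A,B$
and integers $r,s\geq 1$ such that
\begin{enumerate}
\item $\dist(A,B)\geq\eta$,
\item $f^r(P)\supset A\cup B$,
\item $f^s(A)\cap f^s(B)$ contains arbitrarily short members of $\CP$.
\end{enumerate}
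Then $f$ is Li-Yorke chaotic.
\end{lem}

\begin{demo}
Choose inductively $P_k\in\CP$, with associated $A_k,B_k,r_k,s_k$, so that
$P_{k+1}\subset f^{s_k}(A_k)\cap f^{s_k}(B_k)$ and $\diam P_k\to 0$. Put
$t_0=0$ and $t_{k+1}=t_k+r_k+s_k$. For every $E\subset\IN$ there is a point
$x_E$ such that, for all $k\geq 0$,
$$
f^{t_k}(x_E)\in P_k\quad\mbox{and}\quad
f^{t_k+r_k}(x_E)\in\begin{cases}A_k&\mbox{if }k\in E,\\
B_k&\mbox{if }k\notin E.\end{cases}
$$
Indeed, finitely many of these conditions can be met by taking successive
preimages, and compactness does the rest. The distance between the
trajectories of $x_E$ and $x_{E'}$ tends to $0$ along the times $t_k$, and it
is at least $\eta$ at time $t_k+r_k$ whenever $k\in E\triangle E'$. It remains
to take uncountably many sets $E$ whose pairwise symmetric differences are
infinite, for instance $\{2^i(2j+1)\mid i\in D,\ j\geq 0\}$ with $D\subset\IN$.
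\end{demo}

\noindent{\bf Theorem \ref{theo:C} }
{\it Every Wiggins chaotic interval map is Li-Yorke chaotic.}

\begin{demo}
Take $y$ and $\delta$ from Lemma~\ref{lem:large}, and put $O=O(y,f)$ and
$\eta=\delta/4$. Let $\CP$ be the family of compact intervals that meet $O$ and
have periodic endpoints. Since $O$ has no isolated point,
Lemma~\ref{lem:periodic} shows that every open interval meeting $O$ contains
arbitrarily short members of $\CP$. We fix $P\in\CP$ and verify the conditions
of Lemma~\ref{lem:criterion}.

\medskip\noindent{\em What $P$ covers.}
Choose $x_0\in P\cap O$ and $m\geq 1$ such that $f^m$ fixes the endpoints of
$P$. For $0\leq i<m$, let $H_i$ be the convex hull of $O(f^i(x_0),f^m)$. As
$f^m(P)\supset P$, the intervals $f^{i+km}(P)$ increase with $k$, and their
union contains $H_i$. Hence
\begin{equation}\label{eq:cover}
\mbox{every compact subinterval of $H_i$ lies in $f^r(P)$ for some $r\geq 1$.}
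\end{equation}

\noindent{\em Two fixed points $z$ and $c$.}
For each $i$, take two points of $O(f^i(x_0),f^m)$ smaller than
$\inf H_i+\eta$, and a periodic point $z_i$ between them. Choose a periodic
point $z_i'$ near $\sup H_i$ in the same way. Let $h$ be an iterate of $f^m$
that fixes all the points $z_i,z_i'$. By Lemma~\ref{lem:large}, some orbit
$S=O(f^j(x_0),h)$ has diameter at least $4\eta$. It lies in $H_i$, where
$i=j\bmod m$.

A recurrent trajectory is not strictly monotone, so $h$ has a fixed point $c$
in the convex hull of $S$. Either $c\geq\inf S+2\eta$ or $c\leq\sup S-2\eta$.
We treat the first case, putting $z=z_i$ and $\alpha=\inf S$; the second is
symmetric, with $z=z_i'$.

\medskip\noindent{\em The intervals $A$ and $B$.}
Let $x$ be the smaller of two points of $S\cap[\alpha,\alpha+\eta)$. Since
$\inf H_i\leq\alpha$, each of the intervals $(z,\alpha+\eta)$ and
$(x,\alpha+\eta)$ meets $O$. So there is $u\in O$ with
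$$
\max(z,x)<u<\alpha+\eta\leq c-\eta.
$$
The point $c$ is periodic, so it is not in $S$, and $S$ has points to its
right. Hence $x'=h^l(x)>c$ for some $l\geq 1$. Let $A$ be the interval with
endpoints $z$ and $x$, and let $B=[c,x']$. Then $\dist(A,B)\geq\eta$. Both
intervals lie in $H_i$, so by (\ref{eq:cover}) a single image of $P$ contains
them. This gives (i) and (ii).

The interval $h^l(A)$ contains $z$ and $x'$, hence also $[z,c]$. As $z$ and $c$
are fixed by $h$, we get $h^k(A)\supset[z,c]$ for {\em all} $k\geq l$. The
$h$-trajectory of $x'$ accumulates on $x<u$, so we can choose $k\geq l$ with
$h^k(x')<u$. Then $h^k(B)\supset[h^k(x'),c]$. Thus $h^k(A)\cap h^k(B)$ is a
neighbourhood of the point $u\in O$, which gives (iii).
\end{demo}

\section{Wiggins chaos without positive entropy}\label{sec:B}

We first describe the construction common to both examples. We work on
$I=[0,10]$, which can of course be rescaled to $[0,1]$. Let $\vfi(x)=x/10$, so
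that $\vfi(I)=[0,1]$, and let $\psi$ be any homeomorphism from $I$ onto
$[2,8]$.

\begin{lem}\label{lem:existence}
There is a continuous map $F\colon I\to I$ that is affine on $[1,2]$ and on
$[8,10]$, fixes $10$, and satisfies
\begin{equation}\label{eq:F}
F\circ\vfi=\psi,\qquad F\circ\psi=\vfi\circ F.
\end{equation}
\end{lem}

\begin{demo}
Given a continuous map $G\colon I\to I$, let $\widetilde G\colon I\to I$ be the
continuous map that equals $\psi\circ\vfi^{-1}$ on $[0,1]$, equals
$\vfi\circ G\circ\psi^{-1}$ on $[2,8]$, fixes $10$, and is affine on the two
remaining intervals. The operator $G\mapsto\widetilde G$ is a contraction of
ratio $1/10$ for the uniform distance. Take for $F$ its fixed point.
\end{demo}

By (\ref{eq:F}), $F$ maps each of the intervals $\vfi(I)$, $\psi(I)$ into the
other, and
\begin{equation}\label{eq:conj}
F^2\circ\theta=\theta\circ F\quad\mbox{for }\theta\in\{\vfi,\psi\}.
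\end{equation}
Thus $\theta$ conjugates $F$ to $F^2|_{\theta(I)}$. Induction gives, for all
$n\geq 0$ and $\theta\in\{\vfi,\psi\}$,
\begin{equation}\label{eq:iter}
F^{2^n}\circ\theta^n=\theta^n\circ F,\qquad F^{2^n-1}\circ\vfi^n=\psi^n.
\end{equation}
For the second identity, the inductive step is
$F^{2^{n+1}-1}\circ\vfi^{n+1}=F\circ\vfi\circ F^{2^n-1}\circ\vfi^n=\psi^{n+1}$.

\begin{lem}\label{lem:recurrent}
Let $x$ be a recurrent point of $F$ with $F^2(x)\neq x$. Then $x=\theta(x')$,
where $\theta\in\{\vfi,\psi\}$ and $x'$ is recurrent. Moreover, $x$ is periodic
if and only if $x'$ is, and then the period of $x$ is twice that of $x'$.
\end{lem}

\begin{demo}
The closed set $[0,1]\cup[2,8]$ is invariant. So is $[0,8]$, because $F$ is
affine on $[1,2]$. Hence a recurrent point outside $[0,1]\cup[2,8]$ has its
whole orbit in $(1,2)$, or its whole orbit in $(8,10]$. This is then the orbit
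of an affine map, whose recurrent points have period $1$ or $2$. Therefore
$x\in\theta(I)$ for some $\theta\in\{\vfi,\psi\}$. The trajectory of $x$ is in
$\theta(I)$ exactly at even times, and the assertions follow from
(\ref{eq:conj}).
\end{demo}

\begin{prop}\label{prop:zero}
The map $F$ has zero entropy.
\end{prop}

\begin{demo}
By Lemma~\ref{lem:recurrent}, every period greater than $2$ is twice another
period. So all periods are powers of $2$, and Theorem~\ref{theo:entropy}
applies.
\end{demo}

Sensitivity will come from the well known fact that, in a transitive system,
it can be tested at one point with a dense orbit (compare \cite{AY}).

\begin{lem}\label{lem:sensitive}
Let $y$ be a recurrent point of an interval map $f$, let $Y=\omega(y,f)$ and
$\delta>0$. Suppose that there are points $y_j\in Y$ tending to $y$ and
integers $n_j\geq 0$ such that $|f^{n_j}(y_j)-f^{n_j}(y)|\geq 2\delta$. Then
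$f|_Y$ is transitive and sensitive.
\end{lem}

\begin{demo}
The trajectory of $y$ visits every non empty open subset $U$ of $Y$ infinitely
often, which gives transitivity. Fix $k$ with $f^k(y)\in U$. By continuity
$n_j\to\infty$, so for large $j$ we have $n_j\geq k$ and $f^k(y_j)\in U$. Then
$f^{n_j-k}(U)$ contains two points at distance at least $2\delta$. Every point
of $f^{n_j-k}(U)$ is at distance at least $\delta$ from one of the two.
\end{demo}

We now choose $\psi$. Let $K=[4,6]$ and
$$
\psi_+(x)=\begin{cases}(x+4)/2&\mbox{if }0\leq x\leq 4,\\
x&\mbox{if }4\leq x\leq 6,\\
(x+6)/2&\mbox{if }6\leq x\leq 10,\end{cases}
\qquad\qquad \psi_-(x)=10-\psi_+(x).
$$
Both are homeomorphisms from $I$ onto $[2,8]$ that map $K$ onto itself. The map
$\psi_+$ preserves each side of $K$, whereas $\psi_-$ sends each side into the
other.

\begin{prop}\label{prop:f}
The map $f$ given by Lemma~\ref{lem:existence} for $\psi=\psi_-$ is Wiggins
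chaotic.
\end{prop}

\begin{demo}
Put $y_n=f^{2^n}(0)$. Since $\vfi(0)=0$, Equations (\ref{eq:iter}) and
(\ref{eq:F}) give $y_n=\vfi^n(f(0))=\vfi^n(\psi(0))$. This tends to $0$, so $0$
is recurrent and $y_n\in\omega(0,f)$. By (\ref{eq:iter}) again,
$$
f^{2^n-1}(0)=\psi^n(0)\quad\mbox{and}\quad f^{2^n-1}(y_n)=\psi^{n+1}(0).
$$
These two points are on opposite sides of $K$, so their distance exceeds $2$.
Lemma~\ref{lem:sensitive} applies with $y=0$ and $\delta=1$.
\end{demo}

Propositions \ref{prop:zero} and \ref{prop:f} prove Theorem~\ref{theo:B}. For
completeness, we show how Lemma~\ref{lem:sensitive} also gives
Theorem~\ref{theo:A}, by the usual coding of a horseshoe.

\medskip\noindent{\it Proof of Theorem~\ref{theo:A}}.
Let $f$ have positive entropy, and take $n,J_0,J_1$ as in
Theorem~\ref{theo:entropy}(ii). Fix a non empty subshift
$\Sigma\subset\{0,1\}^{\IN}$ with no periodic point, for instance a Sturmian
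one. Consider the points whose $f^n$-trajectory stays in $J_0\cup J_1$ and has
its itinerary in $\Sigma$. They form a compact $f^n$-invariant set, which is
non empty because $f^n(J_0)\cap f^n(J_1)\supset J_0\cup J_1$. By Birkhoff's
recurrence theorem, this set contains a point $y$ such that
$y_j=f^{k_jn}(y)\to y$ for some integers $k_j\to\infty$, $k_j\geq 1$. The
itinerary of $y$ is not periodic, so it differs from that of $y_j$. Hence at
some time the trajectories of $y$ and $y_j$ are at least $\dist(J_0,J_1)$
apart, and Lemma~\ref{lem:sensitive} applies.\hfill$\Box$

\section{Li-Yorke chaos without Wiggins chaos}\label{sec:D}

In this section $\psi=\psi_+$, and $g$ is the corresponding map given by
Lemma~\ref{lem:existence}.

\subsection{{\boldmath $g$} is Li-Yorke chaotic}

\begin{prop}\label{prop:gLY}
The map $g$ is Li-Yorke chaotic.
\end{prop}

\begin{demo}
We apply Lemma~\ref{lem:criterion} with $\eta=2$ to the family of intervals
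$P_n=\psi^n([0,1])$, $n\geq 0$, whose lengths are $2^{-n}$. To $P_n$ we
associate
$$
A=\psi^{n+1}([0,1])\subset[0,4]\quad\mbox{and}\quad
B=\psi^{n+1}([8,10])\subset[6,10].
$$
We have $g(8)=g(\psi(10))=\vfi(g(10))=1$, so $g([8,10])=[1,10]\supset\psi(I)$.
Also $g([0,1])=\psi(I)$. By (\ref{eq:iter}),
$$
g^{2^n}(P_n)=\psi^{n+1}(I)\supset A\cup B\quad\mbox{and}\quad
g^{2^{n+1}}(A)\cap g^{2^{n+1}}(B)\supset\psi^{n+2}(I).
$$
The last interval contains $P_j$ for all $j\geq n+2$.
\end{demo}

\subsection{{\boldmath $g$} is not Wiggins chaotic}

Write $R=R(g)$. Lemma~\ref{lem:recurrent} shows that
\begin{equation}\label{eq:R}
R\subset\vfi(R)\cup\psi(R).
\end{equation}

\begin{lem}\label{lem:left}
The set $R$ is contained in $[0,4]$.
\end{lem}

\begin{demo}
We may assume that $R$ is non empty. Let $b=\sup R$. The maps $\vfi$ and $\psi$
are increasing, so (\ref{eq:R}) gives $b\leq\max(\vfi(b),\psi(b))$, which forces
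$b\leq 6$. Next, $g(K)=g(\psi(K))=\vfi(g(K))$, so $g(K)=\{0\}$. Suppose that
$x\in R\cap(4,6]$. Its orbit stays in $R\subset[0,6]$, so by recurrence
$g^n(x)\in(4,6]$ for some $n\geq 1$. Then $g^{n+1}(x)=0=g(x)$, although the
points of the trajectory of $x$ are pairwise distinct. This is a
contradiction.
\end{demo}

\begin{prop}\label{prop:gW}
The map $g$ is not Wiggins chaotic.
\end{prop}

\begin{demo}
We claim that
$$
\diam O(x,g^{2^n})\leq 4\cdot 2^{-n}\quad\mbox{for all }x\in R
\mbox{ and }n\geq 0.
$$
For $n=0$ this follows from Lemma~\ref{lem:left}. Assume it for $n$, and let
$x\in R$. By (\ref{eq:R}), $x=\theta(x')$ with $x'\in R$ and
$\theta\in\{\vfi,\psi\}$. By (\ref{eq:conj}),
$$
O(x,g^{2^{n+1}})=\theta\left(O(x',g^{2^n})\right).
$$
The orbit of $x'$ lies in $[0,4]$, where $\theta$ divides distances by at least
$2$. This proves the claim. Since $R$ is invariant, the claim is incompatible
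with the conclusion of Lemma~\ref{lem:large}.
\end{demo}

Propositions \ref{prop:gLY} and \ref{prop:gW} prove Theorem~\ref{theo:D}.

\end{document}
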